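\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\splus#1{\stackrel{#1}+}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[The sharp bound for generalized restricted sumsets]{The sharp bound for generalized restricted sumsets in abelian and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian or nilpotent group, and let $p(G)$ be the smallest prime dividing its order. For all non-empty $A,B,S\subseteq G$ with $|S|<p(G)$, we prove that
$$
|\{a+b:\,a\in A,\ b\in B,\ a-b\notin S\}|\geq\min\{|A|+|B|-|S|-2,\,p(G)\}.
$$
This extends the Pan--Sun theorem from groups of prime order, with no loss in the bound and no assumption on $|A|$ and $|B|$, and solves a problem of Du and Pan. We also show that the Combinatorial Nullstellensatz for products of linear forms holds in every finite $p$-group.
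\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite group and let $p(G)$ be the smallest prime dividing $|G|$. We write $G$ additively even when it is not commutative. The Cauchy--Davenport theorem states that non-empty subsets $A,B$ of the cyclic group $\Z_p$ of prime order satisfy
$$
|A+B|\geq\min\{|A|+|B|-1,p\}.
$$
By Kneser's theorem, the same inequality holds in any finite abelian group, with $p(G)$ in place of $p$.

The corresponding question for the restricted sumset
$$
A\dotplus B:=\{a+b:\,a\in A,\ b\in B,\ a\neq b\}
$$
goes back to Erd\H os and Heilbronn. In $\Z_p$ it was settled by Dias da Silva and Hamidoune \cite{DH94} and, with the polynomial method, by Alon, Nathanson and Ruzsa \cite{ANR96}. K\'arolyi \cite{Ka04} passed to abelian groups by an induction along subgroups. Balister and Wheeler \cite{BW09} then obtained
\begin{equation}\label{BW}
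|A\dotplus B|\geq\min\{|A|+|B|-3,p(G)\}
\end{equation}
in all finite groups. More recently, Du and Pan \cite{DP24} treated sums of $k$ distinct elements in abelian groups, and Wang \cite{Wa26} proved Lev's conjecture of Kemperman--Scherk type for $A\dotplus B$.

In these results the only forbidden difference is $0$. Here we are concerned with
$$
A\splus{S}B:=\{a+b:\,a\in A,\ b\in B,\ a-b\notin S\}
$$
for a general set $S$. Pan and Sun \cite{PS02} showed that in $\Z_p$,
\begin{equation}\label{PS}
|A\splus{S}B|\geq\min\{|A|+|B|-|S|-2,p\}\qquad\text{if }|S|<p.
\end{equation}
Their argument needs a field. Already in $\Z_{p^k}$, their bound \cite[Remark 1.3]{PS06} has $2|S|+1$ in place of $|S|+2$. Du and Pan \cite{DP16} raised the problem of extending (\ref{PS}) to all finite abelian groups. They obtained such an extension with $3|S|$ in place of $|S|+2$, and they reached $|S|+2$ under the hypothesis
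$$
\min\{|A|,|B|\}\geq 9|S|^2-5|S|-3.
$$
Our main result solves this problem completely.

\begin{theorem}\label{T1}
Let $G$ be a non-trivial finite abelian group or, more generally, a non-trivial finite nilpotent group. If $A,B,S\subseteq G$ are non-empty and $|S|<p(G)$, then
\begin{equation}\label{main}
|A\splus{S}B|\geq\min\{|A|+|B|-|S|-2,\,p(G)\}.
\end{equation}
\end{theorem}

The bound is sharp. Indeed, if $g$ has order $p(G)\geq 2k-1$ and $0\leq h\leq k-2$, then equality holds for
$$
A=B=\{0,g,\ldots,(k-1)g\},\qquad S=\{-hg,\ldots,hg\}.
$$
The condition $|S|<p(G)$ cannot be dropped, as one sees by taking $A=B=S$ to be a subgroup of order $p(G)\geq3$. The theorem also gives (\ref{main}) for finite subsets of an infinite abelian group, where $p(G)\leq\infty$ is the least order of a non-zero element: pass to a finitely generated subgroup and reduce its free part modulo a large prime. We do not know whether (\ref{main}) holds in finite groups that are not nilpotent.

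For $p$-groups much more is true. By a \emph{word} over $G$ we mean an expression
$$
W(x_1,\ldots,x_n)=g_0+e_1x_{i_1}+g_1+\cdots+e_rx_{i_r}+g_r\qquad(g_\nu\in G,\ e_\nu\in\Z).
$$
Its \emph{linear form} is $L=e_1X_{i_1}+\cdots+e_rX_{i_r}\in\Z[X_1,\ldots,X_n]$.

\begin{theorem}\label{T2}
Let $G$ be a finite $p$-group, and let $W_1,\ldots,W_m$ be words over $G$ with linear forms $L_1,\ldots,L_m$. Let $A_1,\ldots,A_n,S_1,\ldots,S_m\subseteq G$. Assume that
$$
L_1^{|S_1|}\cdots L_m^{|S_m|}
$$
contains a monomial $X_1^{k_1}\cdots X_n^{k_n}$ with $k_i<|A_i|$ for all $i$, whose coefficient is not divisible by $p$. Then there are $a_i\in A_i$ such that $W_j(a_1,\ldots,a_n)\notin S_j$ for every $j$.
\end{theorem}

For $G=\Z_p$ this is Alon's Combinatorial Nullstellensatz \cite{Al99} for a product of linear factors. So every bound obtained in that way holds unchanged in all finite $p$-groups, commutative or not. An example is the bound of Hou and Sun \cite{HS02} for sums $a_1+\cdots+a_n$ with $a_i-a_j\notin S_{ij}$.

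Theorem \ref{T2} fails when $|G|$ has two prime factors, even if the coefficient is coprime to $|G|$. For instance, in $\Z_{15}$ the word $x_1+3x_2+5x_3$ takes only two values on $\{0,5\}^2\times\{0,3\}$, although $X_1X_2X_3$ has coefficient $16$ in $(X_1+3X_2+5X_3)^2(X_2+X_3)$. The interaction between different primes is the main difficulty in Theorem \ref{T1}.

As in \cite{Ka04,BW09,DP16}, we split the sets along the cosets of a subgroup. We then regard the sizes of the pieces as multiplicities and apply the polynomial method in the quotient. This succeeds unless a certain Krawtchouk number is non-zero but has a large prime factor. We show that this can happen only when some pieces are large, and in that case Pollard's theorem gives the required bound by counting.

\section{Proof of Theorem \ref{T2}}

A \emph{weight function} on a field $F$ is a finitely supported function $\alpha:F\to\{0,1,2,\ldots\}$. We put $|\alpha|=\sum_x\alpha(x)$. The first lemma is a form of the Nullstellensatz for multisets of K\'os and R\'onyai \cite{KR12}.

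\begin{lemma}\label{null}
Let $\alpha_1,\ldots,\alpha_n,\sigma_1,\ldots,\sigma_m$ be weight functions on a field $F$, with all $\alpha_i\neq0$. Let $L_1,\ldots,L_m\in F[X_1,\ldots,X_n]$ be linear forms. Assume that
$$
\prod_jL_j^{\sigma_j(L_j(x))}\in\big(X_1^{\alpha_1(x_1)},\ldots,X_n^{\alpha_n(x_n)}\big)
$$
for each $x\in\prod_i\supp\alpha_i$. Then
$$
\prod_jL_j^{|\sigma_j|}\in\big(X_1^{|\alpha_1|},\ldots,X_n^{|\alpha_n|}\big).
$$
\end{lemma}
\begin{proof}
Let
$$
P=\prod_j\prod_{z\in F}(L_j-z)^{\sigma_j(z)},\qquad f_i=\prod_{z\in F}(X_i-z)^{\alpha_i(z)}.
$$
For each $x\in\prod_i\supp\alpha_i$, the hypothesis shows that $P$ lies in the ideal generated by the powers $(X_i-x_i)^{\alpha_i(x_i)}$. By the Chinese remainder theorem, these ideals intersect in $(f_1,\ldots,f_n)$. Division by $f_1,\ldots,f_n$ therefore gives $P=\sum_iU_if_i$ with $\deg U_if_i\leq\sum_j|\sigma_j|$. Now compare the homogeneous parts of degree $\sum_j|\sigma_j|$.
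\end{proof}

Let $G$ be a finite nilpotent group. Fix normal subgroups
$$
G=G_0\supset G_1\supset\cdots\supset G_h=\{0\}
$$
such that each $G_k/G_{k+1}$ has prime order and is central in $G/G_{k+1}$. Fix also words $W_1,\ldots,W_m$ with linear forms $L_1,\ldots,L_m$.

A system $(A_1,\ldots,A_n,S_1,\ldots,S_m)$ of subsets of $G$, with all $A_i\neq\emptyset$, is a \emph{cover} if every $a\in\prod_iA_i$ satisfies $W_j(a)\in S_j$ for some $j$. Its \emph{type} is the list of the cardinalities of these $n+m$ sets. It has \emph{level} $k$ if each $A_i$ is contained in a coset of $G_k$. In particular, every cover has level $0$.

\begin{lemma}\label{descent}
Let $(A_1,\ldots,A_n,S_1,\ldots,S_m)$ be a cover of level $k<h$, and let $\ell=[G_k:G_{k+1}]$. There are weight functions $\alpha_i,\sigma_j$ on $\Z_\ell$, with $|\alpha_i|=|A_i|$ and $|\sigma_j|=|S_j|$, such that
$$
\big(\alpha_1(x_1),\ldots,\alpha_n(x_n),\sigma_1(L_1(x)),\ldots,\sigma_m(L_m(x))\big)
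$$
is the type of a cover of level $k+1$ for each $x\in\prod_i\supp\alpha_i$.
\end{lemma}
\begin{proof}
Let $\pi:G_k\to\Z_\ell$ be a homomorphism with kernel $G_{k+1}$. Choose $a_i\in A_i$ and put $c_j=W_j(a_1,\ldots,a_n)$. Since $G_k$ is central modulo $G_{k+1}$, for $u_1,\ldots,u_n\in G_k$ we have
$$
W_j(a_1+u_1,\ldots,a_n+u_n)\in c_j+\pi^{-1}\big(L_j(\pi(u_1),\ldots,\pi(u_n))\big).
$$
For $z\in\Z_\ell$, let
$$
A_{i,z}=A_i\cap(a_i+\pi^{-1}(z)),\qquad S_{j,z}=S_j\cap(c_j+\pi^{-1}(z)),
$$
and add to $S_{j,0}$ the elements of $S_j$ outside $c_j+G_k$. Whenever all $A_{i,x_i}$ are non-empty, they form a cover of level $k+1$ together with the sets $S_{j,L_j(x)}$. So we may take $\alpha_i(z)=|A_{i,z}|$ and $\sigma_j(z)=|S_{j,z}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We must show that every cover satisfies
$$
\prod_jL_j^{|S_j|}\in\big(X_1^{|A_1|},\ldots,X_n^{|A_n|}\big)\qquad\text{in }\Z_p[X_1,\ldots,X_n].
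$$
At level $h$ this is clear, because each $A_i$ is a singleton and some $S_j$ is non-empty. Lemmas \ref{descent} and \ref{null}, with $\ell=p$, carry the assertion from level $k+1$ to level $k$.
\end{proof}

\section{Weighted covers over $\Z_\ell$}

From now on the words are $x+y$ and $x-y$. Thus $(A,B,C,S)$ is a cover when $A,B\neq\emptyset$ and $A\splus SB\subseteq C$. Fixing one of the two variables shows that its type $(a,b,c,s)$ satisfies
\begin{equation}\label{trivial}
1\leq a\leq c+s,\qquad 1\leq b\leq c+s.
\end{equation}
We use the word \emph{type} for any quadruple of non-negative integers satisfying (\ref{trivial}). A type is \emph{tight} if $a+b=c+s+2$. For a tight type, let
$$
K=K(a,b,c,s)=[T^{b-1}]\,(1+T)^c(1-T)^s.
$$
Exchanging $a$ with $b$, or $c$ with $s$, changes at most the sign of $K$. We call a type
\begin{itemize}
\item \emph{regular} if $a+b\leq c+s+1$, or if it is tight and $K=0$;
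\item \emph{admissible} if $a+b\leq c+s+1$, or if it is tight and $cs>0$.
\end{itemize}
A regular type satisfies $(X+Y)^c(X-Y)^s\in(X^a,Y^b)$ in $\Z[X,Y]$.

Throughout this section $\ell$ is an odd prime. Let $\alpha,\beta,\gamma,\sigma$ be weight functions on $\Z_\ell$ such that $\bar A=\supp\alpha$ and $\bar B=\supp\beta$ are non-empty. They form a \emph{weighted cover} if
$$
\big(\alpha(x),\beta(y),\gamma(x+y),\sigma(x-y)\big)
$$
is a type for each $(x,y)\in\bar A\times\bar B$. These are its \emph{local types}. For a weighted cover we always write
\begin{gather*}
a=|\alpha|,\quad b=|\beta|,\quad c=|\gamma|,\quad s=|\sigma|,\quad N=c+s,\\
m=|\bar A|,\quad n=|\bar B|,\quad u=\max\alpha,\quad t=\max\beta.
\end{gather*}
Summing over $x$ or over $y$ shows that $a,b\leq N$. We may exchange $\alpha$ and $\beta$ if we replace $\sigma(z)$ by $\sigma(-z)$. Likewise we may exchange $\gamma$ and $\sigma$ if we replace $\beta(y)$ by $\beta(-y)$.

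The first lemma is a weighted form of (\ref{PS}).

\begin{lemma}\label{regular}
Let a weighted cover have $c,s<\ell$ and only regular local types. Then $a+b\leq N+2$. If equality holds, then $\ell$ divides $K(a,b,c,s)$.
\end{lemma}
\begin{proof}
Let $P=(1+T)^c(1-T)^s\in\Z_\ell[T]$. By Lemma \ref{null}, the coefficient of $T^j$ in $P$ vanishes for $N-a<j<b$. This gives the second assertion.

For the first we use the Wronskian argument familiar from the Mason--Stothers theorem. Assume that $a+b\geq N+3$. Then $3\leq b\leq N$, and $P=U+T^bV$ with $U(0)=1$ and $\deg U\leq b-3$. The polynomial $UP'-U'P$ has degree at most $N+b-4$. It vanishes at $0,-1,1$ to orders at least $b-1,c-1,s-1$, so it is zero. Hence $U'/U=P'/P$, and the orders of $U$ at $-1$ and $1$ are congruent to $c$ and $s$ modulo $\ell$. Since $c,s<\ell$, we get $\deg U\geq N\geq b$, a contradiction.
\end{proof}

The next lemma uses a theorem of Sriamorn \cite{Sr} (see also \cite{SW}): if the translates of a triangle by a lattice $\Lambda$ cover each point of the plane at least $k\geq1$ times, then the area of the triangle is at least $(k+\frac12)\det\Lambda$.

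\begin{lemma}\label{three}
Let a weighted cover have only regular local types. If $a+b=N+2$, $N<\ell$ and $\min\{a,b\}\leq3$, then $K(a,b,c,s)=0$.
\end{lemma}
\begin{proof}
We may assume that $b\leq3$. First let $n\leq2$. Since $a<\ell$, after a common dilation and two translations we have $0\notin\bar A$ and $\bar B\subseteq\{0,1\}$. Represent the supports of $\alpha,\beta,\gamma,\sigma$ by integers in
$$
[1,\ell-1],\qquad[0,1],\qquad[1,\ell],\qquad[0,\ell-1],
$$
respectively. This gives weight functions on $\Q$ with the same local types, and Lemma \ref{null} over $\Q$ yields $K=0$.

Now let $\bar B=\{y_1,y_2,y_3\}$, so that $b=3$ and $a=N-1$. We may assume that $d:=s-c\geq0$. For each $i$, the function
$$
x\mapsto\gamma(x+y_i)+\sigma(x-y_i)-\alpha(x)
$$
is non-negative and has sum $1$. So it is the indicator of a point $e_i\in\Z_\ell$. Multiplying by $x$ and summing gives $e_i=e+dy_i$, with $e$ independent of $i$. By translating $\alpha,\gamma,\sigma$ simultaneously, we may take $e=0$.

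Let $\zeta$ be a primitive complex $\ell$-th root of unity. Put $g_i=\zeta^{y_i}$ and $\hat f=\sum_xf(x)\zeta^x$. Then
$$
\hat\sigma g_i^2-\hat\alpha g_i+\hat\gamma=g_i^{d+1}\qquad(i=1,2,3).
$$
Lagrange interpolation gives
$$
\hat\gamma=g_1g_2g_3\sum_{i=1}^3\frac{g_i^d}{\prod_{j\neq i}(g_i-g_j)}
=g_1g_2g_3\sum_{\substack{i_1,i_2,i_3\geq0\\ i_1+i_2+i_3=d-2}}g_1^{i_1}g_2^{i_2}g_3^{i_3}.
$$
Let $\rho(z)$ be the number of triples in the last sum with $i_1y_1+i_2y_2+i_3y_3=z$. As the $\ell$-th cyclotomic polynomial is irreducible, there is an integer $k$ such that
$$
\gamma(z+y_1+y_2+y_3)=\rho(z)-k\qquad(z\in\Z_\ell).
$$
Summing over $z$, we find $c=\binom d2-k\ell$. Therefore
$$
N=2c+d=d^2-2k\ell,\qquad K=\frac{d^2-N}2=k\ell.
$$
Since $N<\ell$, we have $k\geq0$.

Assume that $k\geq1$, and consider the lattice
$$
\Lambda=\{(i,j)\in\Z^2:\,i(y_1-y_3)+j(y_2-y_3)=0\text{ in }\Z_\ell\},
$$
which has determinant $\ell$. Since $\rho\geq k$, every coset of $\Lambda$ in $\Z^2$ contains at least $k$ points $(i,j)$ with $i,j\geq0$ and $i+j\leq d-2$. For such a point, the square $(i,j)+[0,1]^2$ lies in the triangle with vertices $(0,0),(d,0),(0,d)$. So the $\Lambda$-translates of this triangle cover the plane at least $k$ times. Sriamorn's theorem gives $d^2\geq(2k+1)\ell$, that is, $N\geq\ell$. This contradiction shows that $k=0$.
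\end{proof}

Next we bound the prime factors of $K$.

\begin{lemma}\label{primes}
Let $(a',b',c',s')$ be a tight type with $a',b'\geq4$ and $K\neq0$, and put $v=c'+s'$. Assume that $K$ has a prime factor $q$ with
\begin{equation}\label{bigq}
2q\geq n(v-2)+5
\end{equation}
for some integer $n\geq3$. Then $v\geq\min\{n+9,21\}$. If $b'=4$, then $v\geq n+13$.
\end{lemma}
\begin{proof}
We have $v\geq6$ and $2q\geq3v-1$, so $q>v$. The Krawtchouk numbers $K_r(y)=[T^r](1+T)^{v-y}(1-T)^y$ satisfy
\begin{gather*}
K_{v-r}(y)=(-1)^yK_r(y),\qquad K_r(v-y)=(-1)^rK_r(y),\\
\binom vyK_r(y)=\binom vrK_y(r).
\end{gather*}
(The last identity is the symmetry of $(1+T+U-TU)^v$ in $T$ and $U$.) Now $K=K_{b'-1}(s')$ and $3\leq b'-1\leq v-3$. Hence $q$ divides a non-zero $K_r(y)$ with $r\leq y$ and $3\leq y\leq v/2$. Put $d=v-2y$, so that $0\leq d\leq v-6$. We have
$$
K_0=1,\qquad K_1=d,\qquad K_2=\frac{d^2-v}2,\qquad K_3=\frac{d(d^2-3v+2)}6.
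$$

If $r\leq3$, then one of the even numbers $d^2-v$ and $d^2-3v+2$ is a non-zero multiple of $2q$. It is positive, because $2q\geq3v-1$. So
$$
2q\leq(v-6)^2-v=(v-2)(v-11)+14.
$$
By (\ref{bigq}), $(v-2)(n+11-v)\leq9$, and therefore $v\geq n+9$.

Let $r\geq4$. We may assume that $v\leq20$. Note that $K_r(y)=[T^r](1-T^2)^y(1+T)^d$. For $d\leq2$ this is, up to sign, of the form
$$
\binom yi,\qquad 2\binom yi\qquad\text{or}\qquad\binom yi\frac{y-2i+1}{y-i+1},
$$
so it cannot be a non-zero multiple of $q$. All the remaining values of $K_r(y)$ are listed below.
{\small
$$
\begin{array}{cc|rrrrrrrrrr}
y&r&d=3&4&5&6&7&8&9&10&11&12\\ \hline
4&4&-6&-17&-29&-39&-43&-36&-12&36&116&237\\ \hline
5&4&-5&-19&-35&-50&-60&-60&-44&-5\\
 &5&25&20&1&-34&-84&-144&-204&-248\\ \hline
6&4&-3&-20&-40&-60&-76&-83\\
 &5&39&36&16&-24&-84&-160\\
 &6&25&64&100&116&92&8\\ \hline
7&4&0&-20&-44&-69\\
 &5&56&56&36&-8\\
 &6&28&84&140&176\\
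 &7&-84&-56&28&168\\ \hline
8&4&4&-19\\
 &5&76&80\\
 &6&28&104\\
 &7&-140&-112\\
 &8&-98&-238
\end{array}
$$
}%
Since $v=2y+d$ and $2q\geq3v-1$, the pair $(v,q)$ is one of
$$
(13,29),\ (15,43),\ (18,29),\ (19,29),\ (20,31),\ (20,79),\ (20,83).
$$
In each case (\ref{bigq}) gives $n\leq v-9$. This proves the first assertion.

Finally let $b'=4$, and now put $d=|c'-s'|$. Then $K=\pm d(d^2-3v+2)/6$. For $d=v,v-2,v-4$, the number $d^2-3v+2$ equals
$$
(v-1)(v-2),\qquad(v-1)(v-6),\qquad(v-2)(v-9),
$$
respectively, and none of these is a non-zero multiple of $q$. So $d\leq v-6$, and as before
$$
2q\leq(v-6)^2-3v+2=(v-2)(v-13)+12.
$$
Thus $(v-2)(n+13-v)\leq7$. The first assertion gives $v\geq12$, so $v\geq n+13$.
\end{proof}

We now turn to the counting argument. List the non-zero values of $\alpha$ as $\alpha_1\geq\cdots\geq\alpha_m$. For $0\leq J\leq n\leq m$, put
$$
M_J=\sum_{i=n-J+1}^m(\alpha_i+t-2).
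$$

\begin{lemma}\label{count}
Let a weighted cover have only admissible local types. If $m\geq n$ and $m+n\leq\ell$, then for every integer $J$ with $0\leq J\leq n$,
$$
na+mb\leq(n-J)N+(2m-n+J)(n+J)+1+2JM_J.
$$
\end{lemma}
\begin{proof}
For $X\subseteq\bar A$, let $r(z)$ be the number of pairs $(x,y)\in X\times\bar B$ with $x+y=z$. Pollard's theorem \cite{Po74} says that
$$
\sum_z\min\{\tau,r(z)\}\geq\tau\min\{\ell,|X|+n-\tau\}\qquad(1\leq\tau\leq\min\{|X|,n\}).
$$
Write $\xi_+=\max\{\xi,0\}$ and $I(X,Z)=\sum_{z\in Z}r(z)$. As $\sum_zr(z)=n|X|$ and $m+n\leq\ell$, it follows that
\begin{equation}\label{pollard}
I(X,Z)\leq\tau|Z|+(n-\tau)(|X|-\tau)_+
\end{equation}
for all $Z\subseteq\Z_\ell$ and all integers $0\leq\tau\leq n$. (The cases $\tau=0$ and $\tau\geq|X|$ are trivial.)

For $x\in\bar A$, define $\phi_x(0)=0$ and $\phi_x(g)=\min\{g+1,\alpha(x)+t\}$ for $g\geq1$. Admissibility gives
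\begin{equation}\label{phi}
\alpha(x)+\beta(y)\leq\phi_x(\gamma(x+y))+\phi_x(\sigma(x-y))
\end{equation}
on $\bar A\times\bar B$. Let
$$
Z_j=\{z:\,\gamma(z)\geq j\},\qquad X_j=\{x\in\bar A:\,\alpha(x)+t-1\geq j\}.
$$
Then
$$
\sum_{(x,y)\in\bar A\times\bar B}\phi_x(\gamma(x+y))=2I(\bar A,Z_1)+\sum_{j\geq2}I(X_j,Z_j).
$$
Put $\tau=n-J$, $\tau_1=\lfloor\tau/2\rfloor$ and $\tau_2=\lceil\tau/2\rceil$. Apply (\ref{pollard}) with $\tau_1$ and $\tau_2$ to the two copies of $I(\bar A,Z_1)$, and with $\tau$ to the other terms. Since $\sum_{j\geq2}(|X_j|-\tau)_+=M_J$, the above sum is at most
$$
\tau c+\sum_{i=1}^2(m-\tau_i)(n-\tau_i)+JM_J.
$$
Replacing $\bar B$ by $-\bar B$ gives the same estimate for $\sigma$, with $s$ in place of $c$. It remains to sum (\ref{phi}) and to observe that
$$
2\sum_{i=1}^2(m-\tau_i)(n-\tau_i)=(2m-\tau)(2n-\tau)+(\tau_1-\tau_2)^2.
$$
\end{proof}

Consider a weighted cover with $a+b=N+3$ in which
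$$
\alpha(x)+\beta(y)-2\leq\gamma(x+y)+\sigma(x-y)\qquad\text{on }\bar A\times\bar B.
$$
Sum this inequality over $x$ for a fixed $y$ with $\beta(y)=t$, and then over $y$ for a fixed $x$ with $\alpha(x)=u$. We get
\begin{equation}\label{row}
N\geq a+m(t-2),\qquad N\geq b+n(u-2).
\end{equation}
With $\Delta=m-n$, these imply
\begin{equation}\label{column}
b\geq m(t-2)+3,\qquad N\geq n(u+t-4)+\Delta(t-2)+3.
\end{equation}

\begin{proposition}\label{key}
Let a weighted cover have $c,s<\ell$, $a+b=N+3$ and only admissible local types. Let $(a',b',c',s')$ be any tight type with $4\leq a'\leq u$, $4\leq b'\leq t$ and $K(a',b',c',s')\neq0$. Then every prime factor $q$ of $K(a',b',c',s')$ satisfies $2q<N+2$.
\end{proposition}
\begin{proof}
Assume that $2q\geq N+2$. By symmetry we may take $\Delta=m-n\geq0$. Fix $y$ with $\beta(y)=t$. Then $\gamma(x+y)+\sigma(x-y)\geq t\geq4$ for all $x\in\bar A$, so $4m\leq N<2\ell$. Hence $m+n<\ell$ and Lemma \ref{count} applies.

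Let $k$ be the number of points where $\beta=t$. Restrict $\beta$ to these points and use Lemma \ref{count} with $J=0$. This gives $ka+mkt\leq kN+(2m-k)k+1$, so
$$
b-3=N-a\geq m(t-2)+k-1.
$$
On the other hand, $b\leq n(t-1)+k$. Therefore
\begin{equation}\label{Delta}
\Delta(t-2)\leq n-2.
\end{equation}

By (\ref{column}), $na+mb=n(N+3)+\Delta b\geq nN+3m+\Delta m(t-2)$. So Lemma \ref{count}, applied to the whole weighted cover, gives
\begin{equation}\label{J}
J(N-2M_J)\leq n^2+2Jm+J^2+1-3m+\Delta\big(2n-m(t-2)\big).
\end{equation}
For $J=0$ this yields $0\leq n^2-3n+1$, so $n\geq3$.

Put $v=a'+b'-2\leq u+t-2$. By (\ref{column}),
\begin{equation}\label{Nlow}
N\geq n(v-2)+\Delta(t-2)+3.
\end{equation}
In particular (\ref{bigq}) holds, and we may use Lemma \ref{primes}. There are two cases.

\medskip\noindent(I) $t\geq5$.\medskip

The number $M_J$ is the sum of the $\Delta+J$ smallest of $m$ numbers whose total is at most $N$, by (\ref{row}). So $M_J\leq(\Delta+J)N/m$, and (\ref{J}) gives
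\begin{equation}\label{J5}
JN(n-\Delta-2J)\leq m\big(n^2+2Jm+J^2+1-3m-\Delta n-3\Delta^2\big).
\end{equation}
Also $3\Delta\leq n-2$ by (\ref{Delta}).

\medskip\noindent(i) $n\leq16$.\medskip

For $J=1$, the bracket on the right of (\ref{J5}) equals $(n+1)(n-\Delta-2)+4-3\Delta^2$. Divide by $n-\Delta-2>0$ and use (\ref{Nlow}) to obtain
$$
n(v-n-3)+3\leq\Delta(n-2)+\frac{m(4-3\Delta^2)}{n-\Delta-2}.
$$
By Lemma \ref{primes}, the left side is at least $\min\{6n,n(18-n)\}+3\geq21$. If $\Delta=0$, the right side is $4n/(n-2)\leq12$. If $\Delta=1$, then $n\geq5$ and the right side is at most $14+3$. If $\Delta\geq2$, it is at most $14\Delta+4-3\Delta^2\leq20$. Each of these is a contradiction.

\medskip\noindent(ii) $n\geq17$.\medskip

Now $v\geq21$, so $N\geq19n+3\Delta$. Take $J=\lfloor n/6\rfloor$, and put $\theta=J/n\in[\frac19,\frac16]$ and $\xi=\Delta/n\in[0,\frac13]$. Dividing (\ref{J5}) by $n^3$, we see that
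$$
f(\theta):=\theta(19+3\xi)(1-\xi-2\theta)-(1+\xi)\big(1+2\theta(1+\xi)+\theta^2-\xi-3\xi^2\big)\leq0.
$$
The function $f$ is concave, and
\begin{align*}
81f(1/9)&=33-187\xi+279\xi^2+243\xi^3,\\
36f(1/6)&=27-127\xi+114\xi^2+108\xi^3.
\end{align*}
The first expression is positive because $187^2<4\cdot33\cdot279$. The second decreases on $[0,\frac13]$ and equals $\frac43$ at $\xi=\frac13$. Hence $f(\theta)>0$, a contradiction.

\medskip\noindent(II) $t=4$.\medskip

Here $b'=4$, so $v\geq n+13$ by Lemma \ref{primes}. Thus (\ref{Nlow}) and (\ref{Delta}) give
\begin{equation}\label{t4}
N\geq n(n+11)+3=(n-1)(n+12)+15,\qquad 2\Delta\leq n-2.
\end{equation}

We need another estimate for $M_J$. Let $X$ consist of $i$ points where $\alpha\geq\alpha_i$, and let $1\leq j\leq\alpha_i$. The indicator functions of
$$
X,\qquad\bar B,\qquad\{\gamma\geq j\},\qquad\{\sigma\geq\alpha_i+1-j\}
$$
form a weighted cover with regular local types. By Lemma \ref{regular}, the sizes of the last two sets add up to at least $i+n-2$. Summing over $j$ gives $(i+n-2)\alpha_i\leq N$. Consequently
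$$
M_J\leq(\Delta+J)\Big(2+\frac N{2n-J-1}\Big),
$$
and (\ref{J}) yields
\begin{equation}\label{J4}
JN\cdot\frac{2n-2\Delta-3J-1}{2n-J-1}\leq n^2+2Jm+J^2+1-3m-2\Delta^2+4J(\Delta+J).
\end{equation}

\medskip\noindent(i) $n\leq17$.\medskip

Take $J=1$. The fraction in (\ref{J4}) is $(n-\Delta-2)/(n-1)\geq\frac13$. By (\ref{t4}),
$$
(n+12)(n-\Delta-2)+5\leq n^2-n+6+3\Delta-2\Delta^2,
$$
that is,
$$
11n-25\leq\Delta(n+15-2\Delta).
$$
This is false for $n=3$, where $\Delta=0$. For $4\leq n\leq17$, the right side increases with $\Delta$ on $[0,(n-2)/2]$. So it is at most $17(n-2)/2$, which is less than $11n-25$.

\medskip\noindent(ii) $n\geq18$.\medskip

Take $J=2$. By (\ref{t4}), the left side of (\ref{J4}) is at least $N(n-5)/n$. Hence
$$
(n+11)(n-5)\leq n^2+n+21+9\Delta-2\Delta^2\leq n^2+n+31.
$$
This gives $5n\leq86$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}

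Let $G$ be a non-trivial finite nilpotent group and put $p=p(G)$. Call a tight type $(a,b,c,s)$ \emph{exceptional} if $a,b\geq4$ and $K(a,b,c,s)$ is non-zero and has a prime factor $q\geq p$. One type \emph{dominates} another if it is at least as large in each coordinate.

\begin{proposition}\label{induction}
Assume that $p\geq3$. Let $(a,b,c,s)$ be the type of a cover in $G$, with $c,s<p$.

\smallskip\noindent{\rm(1)} We have $a+b\leq c+s+2$.

\smallskip\noindent{\rm(2)} If $c+s<p$, then the type is regular or dominates an exceptional type.
\end{proposition}
\begin{proof}
Observe first that a type with $c+s<p$ which satisfies (1) and (2) is admissible. Indeed, for a tight type with $cs=0$ and $c+s<p$, the number $K=\pm\binom{c+s}{b-1}$ is non-zero and all its prime factors are less than $p$. Such a type is neither regular nor exceptional, and the same is true of any tight type that it dominates.

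We prove (1) and (2) together by downward induction on the level of the cover. At level $h$ we have $a=b=1$ and $c+s\geq1$, so the type is regular. Now consider a cover of level $k<h$. Lemma \ref{descent} attaches to it a weighted cover over $\Z_\ell$, where $\ell\geq p$, with the same $a,b,c,s$. By the induction hypothesis, all its local types satisfy (1) and (2).

Assume that (1) fails. By deleting elements from the first two sets before applying Lemma \ref{descent}, we may assume that $a+b=N+3$. If all local types are regular, this contradicts Lemma \ref{regular}. So some local type is not regular. It is tight, whence $u,t\geq2$ by (\ref{trivial}).

We claim that $u+t-2<p$. To see this we may take $m\geq n$. By (\ref{column}), $nt\geq b\geq n(t-2)+3$, so $n\geq2$. The second inequality in (\ref{column}) now gives
$$
2(u+t-4)+3\leq N\leq2p-2,
$$
and the claim follows.

Every tight local type $(a',b',c',s')$ therefore has $c'+s'\leq u+t-2<p$, so (2) applies to it. Hence all local types are admissible, and one of them dominates an exceptional type. The latter provides a prime $q\geq p$, for which $2q\geq N+2$. This contradicts Proposition \ref{key}, and (1) is proved.

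For (2), let $N=c+s<p$. By (1) we may assume that $(a,b,c,s)$ is tight and that $K\neq0$. The conclusion of (2) holds for every local type. If one of them dominates an exceptional type, then so does $(a,b,c,s)$. Otherwise they are all regular. Then $\ell$ divides $K$ by Lemma \ref{regular}, and $a,b\geq4$ by Lemma \ref{three}. So $(a,b,c,s)$ is itself exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $C=A\splus SB$, so that $(A,B,C,S)$ is a cover. We may assume that $|C|<p$, and we must show that
$$
|A|+|B|\leq|C|+|S|+2.
$$
For $p\geq3$ this is Proposition \ref{induction}(1). For $p=2$ we have $|C|+|S|\leq2$, and it follows from (\ref{trivial}).
\end{proof}

\end{document}
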